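\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\NOR}{\mathrm{NOR}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\idle}{\mathrm{idle}}

\title{\bf Sharp thresholds for reaching approximate pure Nash equilibria\\in congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how good an approximate equilibrium the players of a congestion game can reach in polynomially many improvement moves. For linear, quadratic, and cubic latency functions with non-negative coefficients, the threshold is exactly $2$, $6$, and $20$, respectively. Above the threshold, a short sequence of best responses exists from every state and can be computed in polynomial time. Below it, there are states from which every sequence is exponentially long, and computing a reachable approximate equilibrium is {\sf PSPACE}-hard. In particular, the guarantee $2+\epsilon$ of Caragiannis, Fanelli, Gravin, and Skopalik cannot be improved by any other choice of improvement moves. For maximum degree $d$, the threshold is $((1+o(1))d/\ln d)^d$. We also quantify the benefit of moves that hurt the mover. If a move may multiply her cost by any factor below $\tau\in[1,2)$, the threshold for linear latencies is exactly $2/\tau$.
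\end{abstract}

\section{Introduction}
Congestion games come with a natural method for finding a pure Nash equilibrium: the players take turns in lowering their own costs until nobody can. This process is the main reason to regard equilibria as predictions of selfish behavior. It always terminates, but it may need exponentially many moves, even if the moves are scheduled in the best possible way.

One can stop earlier, at an \emph{$\alpha$-approximate} equilibrium, where no player can divide her cost by more than $\alpha$. For polynomial latency functions and a large enough constant $\alpha$, a short route to such a state is known to exist. In this paper we show that there is a sharp transition, and we locate it. For degrees up to three it occurs exactly at the worst-case ratio between the potential of an equilibrium and the minimum potential.

\medskip\noindent{\bf Problem statement and related work.}
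Rosenthal \cite{R73} introduced congestion games and their potential function. Computing an exact equilibrium is {\sf PLS}-complete \cite{FPT04}, even with linear latencies \cite{ARV08}, and shortest sequences of improvement moves can be exponentially long. Lower bounds of this kind for exact local optima go back to Sch\"affer and Yannakakis \cite{SY91}; see \cite{HHH26} for recent ones.

For symmetric games whose latencies have bounded jumps, Chien and Sinclair \cite{CS07} showed that moves which gain a factor $1+\epsilon$ converge quickly. Skopalik and V\"ocking \cite{SV08} proved that, with arbitrary latencies, computing an $\alpha$-approximate equilibrium is {\sf PLS}-complete for every $\alpha$. They also constructed non-symmetric games with bounded jumps in which all sequences of approximate improvement moves are exponentially long. Their constructions do not cover polynomial latencies of fixed degree with non-negative coefficients.

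For this standard class, Caragiannis, Fanelli, Gravin, and Skopalik \cite{CFGS11} found polynomially long sequences of best responses that reach a $(2+\epsilon)$-approximate equilibrium for linear latencies and a $d^{O(d)}$-approximate one for degree $d$. They later treated weighted games and arbitrary initial states \cite{CFGS15}. Their guarantee is essentially the potential ratio mentioned above, called the \emph{stretch}. Feldotto, Gairing, and Skopalik \cite{FGS14} sharpened the bounds on the stretch and obtained $6+\epsilon$ for $d=2$ and $20+\epsilon$ for $d=3$. The best published guarantee for linear latencies, about $1.61$, is due to Ravindran Vijayalakshmi and Skopalik \cite{VS20}. Their algorithm lets players optimize \emph{modified} latencies, so a move may raise the true cost of the mover.

The authors of \cite{CFGS11} expressed the belief that their algorithm is close to optimal, and asked how the best possible guarantee relates to the stretch. We are not aware of a published lower bound for this class of games with any constant $\alpha>1$.

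\medskip\noindent{\bf Our contribution.}
We answer this question for algorithms that work through the moves of the players. Call a deviation a \emph{$\tau$-step} if the new cost of the mover is less than $\tau$ times her old cost. Improvement moves are the $1$-steps.

\begin{theorem}\label{thm:main}
There are constants $\rho_d\le\theta_d$ such that the following hold for congestion games with $n$ players and latencies of maximum degree $d$.
\begin{enumerate}
\item If $\alpha>\theta_d$, then from every state a polynomially long sequence of best-response moves leads to an $\alpha$-approximate equilibrium. It can be computed in polynomial time.
\item If $1\le\alpha<\rho_d$, there are games and states from which every sequence of improvement moves to an $\alpha$-approximate equilibrium has length $2^{n^{\Omega(1)}}$. Computing an $\alpha$-approximate equilibrium that is reachable from a given state is {\sf PSPACE}-hard.
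\item We have $\rho_1=\theta_1=2$, $\rho_2=\theta_2=6$, and $\rho_3=\theta_3=20$. As $d$ grows, both constants are $((1+o(1))d/\ln d)^d$.
\end{enumerate}
Moreover, for linear latencies and $\tau\in[1,2)$, polynomially long sequences of $\tau$-steps to an $\alpha$-approximate equilibrium always exist if $\alpha\tau>2$, and all such sequences can be exponentially long if $\alpha\tau<2$.
\end{theorem}

The main results are the lower bounds and the trade-off $\alpha\tau=2$. Part 1 is essentially due to \cite{CFGS11,CFGS15,FGS14}. We include a proof because we need an extension of it to $\tau$-steps.

For linear latencies, the lower bounds hold from the very state in which the algorithms of \cite{CFGS11,VS20} start. This has three consequences. First, the cost-increasing moves of \cite{VS20} are unavoidable for any guarantee below $2$. Second, local search from that state with modified latencies between $f$ and $\alpha f$ makes only $\alpha$-steps, so it needs exponentially many moves when $\alpha<\sqrt2$. Third, for \emph{every} constant $\alpha$, the dynamics in which players move only to gain a factor larger than $\alpha$ can take exponential time under every schedule, already with linear latencies.

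A lower bound has to let players with tiny costs trigger large gains for players with huge costs. Our basic gadget for this is a chain of dominoes of slowly growing weight. It is an unrolled version of the cyclic instances used for the price of anarchy \cite{CK05,ADG11}. Two obstacles remain. A schedule may leave light dominoes fallen forever and reuse them as triggers. We prevent this by running many chains in parallel and inspecting all of them before any one is started. A chain may also stop halfway in a spurious approximate equilibrium. We prevent this by reading its output with two different thresholds, in the spirit of the purification gate of \cite{DFHM22}. Circuits built from players of geometrically decreasing weight are standard \cite{SY91,SV08}, and the use of one strategy per term of a disjunction is taken from the reduction in \cite{CFGS11}.

\medskip\noindent{\bf Roadmap.}
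Section \ref{sec:prelim} fixes the notation and defines $\rho_d$ and $\theta_d$. The hard games are described in Section \ref{sec:construction} and analyzed in Section \ref{sec:analysis}. Section \ref{sec:upper} constructs the short sequences, and Section \ref{sec:open} discusses what remains open. One numerical lemma is proved in the appendix.

\section{Definitions and preliminaries}\label{sec:prelim}
A congestion game has $n$ players and a set $E$ of resources. The strategies of a player are explicitly listed subsets of $E$, and a \emph{state} $S=(s_1,\dots,s_n)$ selects one strategy per player. The \emph{load} $n_e(S)$ is the number of users of resource $e$. The cost of player $u$ is $c_u(S)=\sum_{e\in s_u}f_e(n_e(S))$. The game has \emph{degree $d$} if every latency function $f_e$ is a polynomial of degree at most $d$ with non-negative coefficients. It is \emph{linear} if $d=1$. Throughout, $d$, $\alpha$, and $\tau$ are constants.

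A deviation of $u$ to $s$ is a \emph{$\tau$-step} if $c_u(S_{-u},s)<\tau c_u(S)$. A $(1/\alpha)$-step is also called an \emph{$\alpha$-move}. A state with no $\alpha$-move is an \emph{$\alpha$-equilibrium}. The \emph{optimistic cost} of a strategy is $a(s)=\sum_{e\in s}f_e(1)$, and $\ell_u$ is its minimum over the strategies of $u$. In an \emph{optimistic state}, every player uses a strategy that attains this minimum.

Rosenthal's potential is $\Phi(S)=\sum_e\sum_{i=1}^{n_e(S)}f_e(i)$. A deviation changes it by exactly the change in the cost of the mover. For a set $F$ of players, let $\Phi_F(S)$ be $\Phi(S)$ minus the potential of $S$ with the players of $F$ removed. This is the potential of the subgame played by $F$ while the others are frozen. The latencies of the subgame are shifts $f_e(t_e+x)$, so it again has degree $d$. If $S$ and $T=(t_1,\dots,t_n)$ agree outside $F$, then
\begin{equation}\label{eq:sub}
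\Phi(S)-\Phi(T)=\Phi_F(S)-\Phi_F(T)\qquad\text{and}\qquad \Phi_F(T)\ge\sum_{u\in F}a(t_u).
\end{equation}

Let $\theta_d$ be the least constant such that
\begin{equation}\label{eq:theta}
\sum_{i=1}^x f(i)\le\theta_d\sum_{i=1}^y f(i)+xf(x)-yf(x+1)
\end{equation}
for all integers $x,y\ge0$ and all latency functions $f$ of degree $d$. Summing (\ref{eq:theta}) over the resources shows that the stretch is at most $\theta_d$. Next, let $\gamma_2=1+2^d$ and $\gamma_k=k$ for $k\ne2$, and define
\[
\rho_d(\tau)=\sup\left\{\frac{(k+1)^d}{\tau}-k^{d+1}+\gamma_k\ :\ k\ge1\text{ an integer with }(k+1)^d>\tau k^{d+1}\right\}.
\]
We write $\rho_d=\rho_d(1)$. Taking $k=1$ shows that $\rho_1(\tau)\ge2/\tau$ for all $\tau\in(0,2)$.

\begin{lemma}\label{lem:values}
The constant $\theta_d$ is finite and at least $\rho_d$. Both constants equal $2,6,20$ for $d=1,2,3$, and both are $((1+o(1))d/\ln d)^d$ as $d\to\infty$.
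\end{lemma}

\section{The construction}\label{sec:construction}
We first encode a quantified Boolean formula in a simple asynchronous machine. We then build a game that simulates the machine.

\subsection{Latch systems}
A \emph{latch system} consists of Boolean variables $X_1,\dots,X_m$, called latches. Latch $i$ has a \emph{guard}, which is a disjunction of \emph{terms}; a term is a conjunction of literals on distinct latches. It also has an \emph{enabling circuit} $E_i$ with $i-1$ inputs.

A \emph{run} is a sequence of vectors in $\{0,1\}^m$ that starts at the zero vector and changes at most one coordinate per step. A latch may be cleared at any time. It may be set to $1$ only if the current vector satisfies its guard.

The circuits specify where a run may stop. Given $y\in\{0,1\}^m$, latch $i$ is \emph{enabled} if $E_i(y_1,\dots,y_{i-1})=1$, and \emph{disabled} otherwise. A term is \emph{ready} if $y_j=1$ for each of its positive literals $X_j$, and latch $j$ is disabled for each of its negative literals $\neg X_j$. The vector $y$ is \emph{settled} if no enabled latch $i$ with $y_i=0$ has a ready term in its guard.

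Consider formulas $Q_1z_1\cdots Q_Dz_D\,\varphi(z)$ in which $\varphi$ is given as a decision tree. Evaluating them is {\sf PSPACE}-hard. Indeed, start from a quantified 3-CNF formula \cite{SM73} and append universal variables that select a clause. The tree reads the selector and then the three variables of that clause.

\begin{lemma}\label{lem:latch}
From such a formula we can construct, in polynomial time, a latch system with the following property. If a run ends at a vector $\xi$ and some $y\le\xi$ is settled, then the run has at least $2^D-1$ steps, and the value of the formula can be read from $\xi$.
\end{lemma}

\begin{proof}
Level $r\in\{1,\dots,D\}$ has four \emph{result latches} $R_r^{b,v}$ followed by two \emph{assignment latches} $V_r^b$, where $b,v\in\{0,1\}$. The latches are ordered by level. The guards are as follows.
\begin{itemize}
\item The guard of $V_r^b$ requires that $V_r^{1-b}$ and all latches of levels after $r$ are $0$.
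\item For $r<D$, the guard of $R_r^{b,v}$ has the term $V_r^b\wedge R_{r+1}^{0,v_0}\wedge R_{r+1}^{1,v_1}$ for each pair $(v_0,v_1)$ on which the quantifier $Q_{r+1}$ evaluates to $v$.
\item The guard of $R_D^{b,v}$ has one term for each leaf of the tree with label $v$. It consists of $V_D^b$ and of $V_r^{b'}$ for each answer $z_r=b'$ on the path to that leaf.
\end{itemize}

Given $y$, level $r$ is \emph{complete} if for each $b$ some $R_r^{b,v}$ has value $1$ in $y$. Otherwise, let $b_r$ be the least $b$ for which this fails. Level $1$ is \emph{live}. Level $r+1$ is live if level $r$ is live and incomplete and $V_r^{b_r}$ has value $1$ in $y$. The result latches of a level are enabled exactly when it is live. Latch $V_r^b$ is enabled exactly when level $r$ is live and incomplete and $b=b_r$. Each condition depends only on earlier latches and has a circuit of polynomial size.

Along a run, maintain an assignment $z$, initially zero, by putting $z_r=b$ whenever $V_r^b$ is set. Then $V_r^b=1$ implies $z_r=b$. We claim that whenever $R_r^{b,v}=1$,
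\begin{itemize}
\item[(i)] fixing the first $r$ variables to $(z_1,\dots,z_{r-1},b)$ gives a formula of value $v$, and
\item[(ii)] $z$ has at some time been equal to each full assignment that extends this prefix.
\end{itemize}
When $R_r^{b,v}$ is set, both facts follow from its guard and, if $r<D$, from the claim for level $r+1$. They persist because $z_1,\dots,z_{r-1}$ cannot change while a latch of level $r$ is $1$.

Now let $y$ be settled, and suppose that level $1$ is incomplete. Let $r$ be the last level that is live and incomplete. If $V_r^{b_r}$ is $0$ in $y$, then no later level is live. All latches in its guard are then disabled, so its term is ready, a contradiction. Hence $V_r^{b_r}$ is $1$ in $y$. If $r<D$, level $r+1$ is live and therefore complete. If $r=D$, all latches $V_1^{b_1},\dots,V_D^{b_D}$ are $1$ in $y$. In both cases some $R_r^{b_r,v}$ has a ready term, although it is enabled and is $0$ in $y$. This is again a contradiction.

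So level $1$ is complete. Since $y\le\xi$, some $R_1^{0,v_0}$ and some $R_1^{1,v_1}$ are $1$ in $\xi$. By (i), the values $v_0,v_1$ are unique and determine the value of the formula. By (ii), $z$ has taken all $2^D$ values.
\end{proof}

\subsection{The game}
Fix $\tau>0$ and $1\le\alpha<\rho_d(\tau)$, and let $k$ be an integer that witnesses this inequality. Choose rationals $c>0$ and $\delta\in(0,1)$ with
\begin{align}
\tau\left(k^{d+1}(1+\delta)^k+c+\delta\right)&\le(k+1)^d,\label{eq:block}\\
c+\gamma_k&>\alpha(1+5\delta).\label{eq:force}
\end{align}
This is possible by taking $c$ slightly below $(k+1)^d/\tau-k^{d+1}$ and $\delta$ small. Then choose integers, in this order, with
\begin{gather*}
A\ge k(k+1)^d2^k+c+1,\qquad C>\alpha(A+5),\qquad J>2(\alpha+\tau)C,\\
H>\alpha(J+1),\qquad Z>\alpha(H+2),\qquad K>\max\{\alpha Z,\ \alpha A/\delta\}.
\end{gather*}
All these numbers are constants. Put $w_p=(1+\delta)^p$. Let $s$ be the size of the latch system, increased if necessary to a sufficiently large constant, and put $\Gamma=2^s$.

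\medskip\noindent{\bf Units.}
Latch $i$ is represented by $N$ \emph{units} $(i,1),\dots,(i,N)$. A unit consists of $K$ identical \emph{tracks}. A track has one player at each position $p=1-k,\dots,L_i+k-1$. The numbers $N$ and $L_i$ are fixed below.
\begin{itemize}
\item The players at positions $p\le0$ are \emph{probes}.
\item The players at positions $1,\dots,L_i$ are \emph{dominoes}. The $K$ dominoes at position $L_i$ form the \emph{top} of the unit. One of them is its \emph{marker}.
\item The players at later positions, if any, have only one strategy.
\end{itemize}
Each of these players has a strategy called $0$.

A track has resources $e_1,\dots,e_{L_i+k}$, called \emph{holes}, and $e_p$ has latency $w_px^d$. Hole $e_p$ belongs to strategy $0$ of the $k$ players at positions $p-k,\dots,p-1$. For $p\le L_i$, it also belongs to strategy $1$ of the domino at position $p$. All other resources of the game have latencies of the form $ax$.

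\medskip\noindent{\bf Gates.}
A \emph{gate} is a group of $K$ players with strategies $0$ and $1$. It is meant to compute the NOR of its inputs, which are either other gates or a single top. The gates and latches are arranged in a list of \emph{ranks}. For $i=1,\dots,m$ in turn, the list contains the following.
\begin{enumerate}
\item One rank for each gate of a NOR circuit, in topological order, that computes $\off_i=\neg E_i(y_1,\dots,y_{i-1})$ from the gates $y_1,\dots,y_{i-1}$.
\item One rank for latch $i$.
\item One rank for the gates $u_{i,j}=\NOR(\text{top of unit }(i,j))$, $j=1,\dots,N$.
\item One rank for the gates $y_{i,j}=\NOR(u_{i,j})$ and $y_i=\NOR(u_{i,1},\dots,u_{i,N})$.
\item One rank for the gates $\act_{i,j}=\NOR(\off_i,u_{i,1},\dots,u_{i,j-1},y_{i,j})$.
\item One rank for the gates $\idle_{i,j}=\NOR(\act_{i,j})$.
\end{enumerate}
There are $O(s)$ ranks, whatever the value of $N$. The last rank has \emph{weight} $\Gamma$, and each rank is $\Gamma$ times heavier than the next. Let $L_i$ be the least $p$ for which $w_p$ is at least the weight of the rank of latch $i$. Then $L_i=O(s^2)$. Put
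\[
P=K(k+\max_iL_i),\qquad \beta=2Jm^2kKP,\qquad N=\beta\lceil6JK/\delta\rceil,\qquad \eta=2J/N.
\]

\medskip\noindent{\bf Sensors.}
Split the units of each latch into $N/\beta$ batches of $\beta$ units. Each batch has one \emph{positive sensor}, a resource shared by its $\beta$ markers. For every track number and every position $p\le L_i$, it also has one \emph{negative sensor}, shared by the $\beta$ corresponding players. We call these $\beta$ players the \emph{members} of the sensor. Every sensor has latency $\eta x$.

The \emph{family} of the literal $X_i$ is the set of positive sensors of latch $i$. The family of $\neg X_i$ is the set of its negative sensors. Each family has between $N/\beta$ and $PN/\beta$ resources.

\medskip\noindent{\bf Strategies.}
Table \ref{tab:strategies} completes the description. A \emph{private} resource of cost $v$ has latency $vx$ and only one potential user. A \emph{padded} resource of cost $v$ has latency $vx/(K+1)$. Apart from its owner, it is used by $K$ extra players whose only strategy is the set of all padded resources. So it costs its owner $v$, but contributes only $v/(K+1)$ to her optimistic cost.

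\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{2.3cm}|p{2.3cm}|p{10.2cm}|}
\hline
Player & Strategy & Resources\\
\hline\hline
Domino at position $p$ & $0$ & holes $e_{p+1},\dots,e_{p+k}$; a padded resource of cost $cw_p$; for a marker, her positive sensor\\
\cline{2-3}
 & $1$ & hole $e_p$; her own \emph{reset} resource, with latency $4\delta w_px$; her negative sensor; for a top domino of unit $(i,j)$, the feedback resources of all probes of the unit and the input resources of all players of $u_{i,j}$\\
\hline
Probe at position $p$ & $0$ & holes $e_1,\dots,e_{p+k}$; a padded resource of cost $C$; her own \emph{feedback} resource, with latency $x$\\
\cline{2-3}
 & hold & a private resource of cost $J$; her negative sensor\\
\cline{2-3}
 & test $g$, for each term $g$ of the guard & a private resource of cost $A+2$; her own \emph{idle} resource, with latency $x$; her negative sensor; the families of all literals of $g$\\
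\hline
Gate player of weight $W$ & $0$ & a private resource of cost $ZW$\\
\cline{2-3}
 & $1$ & her own \emph{input} resource, with latency $Wx$; the input resources of all players of the gates that read her gate; for $\off_i$, all reset resources of latch $i$; for $\idle_{i,j}$, all idle resources of unit $(i,j)$\\
\hline
\end{tabular}
\caption{The strategies of the players.}\label{tab:strategies}
\end{table}

A state is \emph{initial} if all probes and dominoes play $0$; the gates are arbitrary. The numbers of players and resources, and the bit lengths of all coefficients, are polynomial in $s$.

\section{Analysis of the construction}\label{sec:analysis}
\begin{theorem}\label{thm:lower}
Let $\tau>0$ and $1\le\alpha<\rho_d(\tau)$. Given a formula with $D$ quantified variables, we can construct in polynomial time a game of degree $d$ with the following property. Every sequence of $\tau$-steps from an initial state to an $\alpha$-equilibrium has at least $2^D-1$ steps, and its final state reveals the value of the formula. If $k=1$ witnesses the inequality $\alpha<\rho_d(\tau)$, then every optimistic state is initial.
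\end{theorem}

The proof has two independent parts. Lemma \ref{lem:run} shows that $\tau$-steps can only simulate a run, whatever the gates do. Lemmas \ref{lem:sensors}--\ref{lem:settled} show that every $\alpha$-equilibrium yields a settled vector. We start with cost estimates that hold in all states.

\begin{claim}\label{claim:costs}
The following hold in every state.
\begin{enumerate}
\item[(a)] Strategy $1$ costs a gate player of weight $W$ between $(h+1)W$ and $(h+2)W$, where $h$ is the number of players in the inputs of her gate who play $1$.
\item[(b)] For a top domino at position $p$, her feedback and input resources cost at most $\delta w_p/2$ in total, and so does her positive sensor.
\item[(c)] Strategy $0$ costs a domino at position $p$ at most $Aw_p$.
\item[(d)] Strategy $0$ costs a probe between $C+h$ and $2C+h$, where $h$ is the number of top dominoes of her unit who play $1$.
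\end{enumerate}
\end{claim}

\begin{proof}
In (a), the player's own input resource costs $(h+1)W$. Each of her other resources has a coefficient of at most $8W/\Gamma$. Each resource in (b) has a coefficient of at most $w_p/\Gamma$. Since $n|E|$ is polynomial in $s$ and $\Gamma=2^s$, we have $8n|E|/\Gamma\le\delta/2$ for large $s$. This proves (a) and (b). A hole has load at most $k+1$, and $w_{p+k}\le2^kw_p$. The choice of $A$ now gives (c). It also shows that the holes of a probe cost at most $A\le C-1$, which gives (d).
\end{proof}

A unit is \emph{clean} if all its players play $0$, and \emph{dirty} otherwise. Define $\xi(S)\in\{0,1\}^m$ by letting $\xi_i(S)=1$ if more than $N/2$ units of latch $i$ are dirty.

\begin{lemma}\label{lem:run}
Along any sequence of $\tau$-steps from an initial state, the vectors $\xi(S)$ form a run.
\end{lemma}

\begin{proof}
The sequence of vectors starts at zero, and a step affects at most one unit. It suffices to show that a $\tau$-step can make a clean unit of latch $i$ dirty only if $\xi(S)$ satisfies the guard of $i$.

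In a clean unit, every hole has load $k$. A domino at position $p$ therefore pays at most $(k^{d+1}(1+\delta)^k+c+\delta)w_p$. After a deviation, her hole alone would cost $(k+1)^dw_p$. By (\ref{eq:block}), this is not a $\tau$-step.

A probe of a clean unit pays at most $2C$. Since $J>2\tau C$, she cannot move to a strategy that costs $J$ or more. This excludes holding. Consider a test $g$ with a literal that is false in $\xi(S)$.
\begin{itemize}
\item If the literal is $\neg X_j$, then more than $N/2$ units of latch $j$ are dirty. Each of them has a player who uses a negative sensor of latch $j$.
\item If the literal is $X_j$, then at least $N/2$ units of latch $j$ are clean. Their markers use positive sensors of latch $j$.
\end{itemize}
In both cases the family of the literal has total load at least $N/2$, so the test costs at least $\eta N/2=J$. Hence the step must be a test of a term that $\xi(S)$ satisfies.
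\end{proof}

In the next four lemmas, $S$ is an arbitrary $\alpha$-equilibrium. The first lemma shows that the probes cannot crowd a sensor enough to disturb its members.

\begin{lemma}\label{lem:sensors}
Every sensor has latency at most $\delta$ in $S$, even if one more player joins it.
\end{lemma}

\begin{proof}
Fix a family, and suppose that $t\ge1$ probes play tests that contain it. Each of them pays at least $(N/\beta)\eta t=2Jt/\beta$. By Claim \ref{claim:costs}(d), each could pay at most $2C+K$ instead. Thus $2Jt/\beta\le\alpha(2C+K)$, and $J>2\alpha C$ gives $t\le\beta K$. Including its members and one further player, a sensor has latency at most $\eta(\beta+\beta K+1)\le6J\beta K/N\le\delta$.
\end{proof}

In particular, holding costs a probe at most $J+1$. Call a gate \emph{unanimous} if all its players play the same strategy; this strategy is its \emph{value}. Call a unit \emph{finished} if its whole top plays $1$.

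\begin{lemma}\label{lem:chain}
Suppose that $\off_i$ is unanimous, and consider a unit of latch $i$.
\begin{enumerate}
\item[(a)] If $\off_i=1$, all dominoes of the unit play $0$.
\item[(b)] If $\off_i=0$ and no probe of the unit plays $0$, the unit is finished.
\item[(c)] Either the unit is finished, or at most $H$ of its top dominoes play $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The reset resource of a domino at position $p$ costs her $4\delta w_p(K+1)>\alpha Aw_p$. By Claim \ref{claim:costs}(c), she does not play $1$.

(b) Suppose that some track has a domino who plays $0$, and let $p$ be the first such position. The hole $e_p$ is empty. Her reset resource would cost $4\delta w_p$. By Lemma \ref{lem:sensors} and Claim \ref{claim:costs}(b), the rest of strategy $1$ would cost at most $\delta w_p$. So strategy $1$ costs her at most $(1+5\delta)w_p$.

We claim that her current holes cost at least $\gamma_kw_p$. For $k\ne2$ this is clear, because she uses $k$ holes. Let $k=2$. If the player at position $p+1$ plays $0$, then $e_{p+2}$ has load at least $2$. Otherwise that player is a domino who plays $1$, and $e_{p+1}$ has load at least $2$. Either way, the two holes cost at least $(1+2^d)w_p$.

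She thus pays at least $(c+\gamma_k)w_p$. By (\ref{eq:force}) she has an $\alpha$-move, a contradiction.

(c) By (a), we may assume that $\off_i=0$. If more than $H$ top dominoes play $1$, then strategy $0$ costs each probe more than $H>\alpha(J+1)$. She would have an $\alpha$-move to hold. So no probe plays $0$, and (b) applies.
\end{proof}

\begin{lemma}\label{lem:gates}
Every gate is unanimous, and its value is the NOR of its inputs. Here a top counts as $1$ exactly when its unit is finished.
\end{lemma}

\begin{proof}
We use induction along the list of ranks. Consider a gate of weight $W$, and let $h$ be as in Claim \ref{claim:costs}(a). If its inputs are gates, they are unanimous. If its input is a top of latch $i$, then $\off_i$ is unanimous and Lemma \ref{lem:chain}(c) applies. So $h\le H$ if all inputs are $0$, and $h\ge K$ otherwise. In the first case, strategy $1$ costs at most $(H+2)W<ZW/\alpha$, so all players of the gate play $1$. In the second case, it costs more than $KW>\alpha ZW$, so they all play $0$.
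\end{proof}

Let $y=(y_1,\dots,y_m)$ be the values of the gates with these names. Then $y_i=1$ exactly when all units of latch $i$ are finished, and $\off_i=1$ exactly when latch $i$ is disabled under $y$. Moreover, $\idle_{i,j}=0$ exactly when latch $i$ is enabled and $(i,j)$ is its first unfinished unit. We call such a unit \emph{active}. Each latch has at most one active unit.

\begin{lemma}\label{lem:settled}
The vector $y$ is settled and satisfies $y\le\xi(S)$.
\end{lemma}

\begin{proof}
Finished units are dirty, so $y\le\xi(S)$.

In a unit that is not active, the idle resource makes every test cost at least $K+1>\alpha(J+1)$. Hence only probes of active units play tests, and there are at most $mkK$ such probes.

Next, all units of a disabled latch are clean. Their dominoes play $0$ by Lemma \ref{lem:chain}(a). Their probes do not test. They do not hold either, because $J>2\alpha C$ and strategy $0$ costs them at most $2C$.

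Suppose now that an enabled latch $i$ with $y_i=0$ has a ready term $g$, and consider its active unit. For a positive literal of $g$, all markers of the corresponding latch play $1$. For a negative literal, all units of the corresponding latch are clean. So no sensor in the families of $g$ is used by its members. For a probe of the active unit who tests $g$, these families cost at most
\[
m\cdot\frac{PN}{\beta}\cdot\eta\cdot mkK=\frac{2Jm^2kKP}{\beta}=1.
\]
Her private resource costs $A+2$, her idle resource costs $1$, and her own negative sensor costs at most $1$. The test therefore costs at most $A+5<C/\alpha$, whereas strategy $0$ costs at least $C$. So no probe of this unit plays $0$. By Lemma \ref{lem:chain}(b) the unit is finished, which contradicts the fact that it is active.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply the construction to the latch system of Lemma \ref{lem:latch}. By Lemma \ref{lem:run}, a sequence of $\tau$-steps from an initial state to an $\alpha$-equilibrium $S$ induces a run of the same length that ends at $\xi(S)$. By Lemma \ref{lem:settled}, some $y\le\xi(S)$ is settled. Lemma \ref{lem:latch} gives both the length bound and the value of the formula.

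Finally, let $k=1$. Note that $c/(K+1)\le\delta$ and $\eta\le\delta$. For a domino at position $p$, strategy $0$ has optimistic cost at most $(1+3\delta)w_p$, and strategy $1$ has optimistic cost at least $(1+4\delta)w_p$. For a probe, strategy $0$ has optimistic cost at most $A+2$, and every other strategy has optimistic cost at least $A+3$. So every optimistic state is initial.
\end{proof}

When $\varphi$ is constant, the game has $n=D^{O(1)}$ players, and the length bound is $2^{n^{\Omega(1)}}$. When $\alpha\tau\ge1$, every $\alpha$-move is a $\tau$-step. Some $\alpha$-equilibrium is then always reachable, and Theorem \ref{thm:lower} shows that computing one is {\sf PSPACE}-hard. For linear latencies, $k=1$ is a witness whenever $\alpha\tau<2$. The choices $\tau=1$, $\tau=\alpha$, and $\tau=1/\alpha$ give the three consequences listed in the introduction.

\section{Short sequences above the threshold}\label{sec:upper}
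\begin{theorem}\label{thm:upper}
Consider either of the following settings:
\begin{enumerate}
\item[(a)] the game has degree $d$, $\tau=1$, and $\theta=\theta_d$;
\item[(b)] the game is linear, $\tau\in[1,2]$, and $\theta=2/\tau$.
\end{enumerate}
For every $\epsilon\in(0,1]$ and every state, there is a sequence of $\mathrm{poly}(n,1/\epsilon)$ many $\tau$-steps from that state to a $(\theta+O(\epsilon))$-equilibrium. In setting (a), it consists of best responses and can be computed in polynomial time.
\end{theorem}

We follow the phase structure of \cite{CFGS11}. The new ingredient is part (b) of Lemma \ref{lem:repair}, which uses $\tau$-steps to leave local minima of the potential.

Call a strategy $s$ of player $u$ \emph{admissible} if $a(s)\le n^d\ell_u$. Best responses are always admissible. We first let each player in turn switch to a best response, unless she already plays one. From then on we use only admissible strategies. Players with $\ell_u=0$ now use only resources whose latency is identically zero, and we ignore them. With $M=n^{2d}$, every admissible strategy costs its player between $\ell_u$ and $M\ell_u$.

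\begin{claim}\label{claim:light}
Suppose that two admissible states differ only on players $v$ with $\ell_v\le b$. Then their potentials differ by at most $nMb$. The same bound holds for the cost of any strategy of any player who plays the same strategy in both states.
\end{claim}

\begin{proof}
Change one player at a time. Even at load $n$, the resources of her old strategy have total latency at most $Mb$, and so do those of her new strategy.
\end{proof}

An admissible state $S$ is \emph{robust} for a set $U$ of players if $\Phi_F(S)\le(\theta+\epsilon)\Phi_F(T)$ for every $F\subseteq U$ and every admissible state $T$ that agrees with $S$ outside $F$.

\begin{lemma}\label{lem:repair}
Let $S$ be admissible, and suppose that $\ell_u\ge b>0$ for all $u\in U$. Then $S$ is robust for $U$, or there is a \emph{repair}: a sequence of at most $n$ $\tau$-steps by players of $U$, to admissible strategies, that lowers $\Phi$ by at least $\epsilon b/M$. In setting (a), we can find in polynomial time either a repair consisting of one best response or a certificate of robustness.
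\end{lemma}

\begin{proof}
(a) If a player of $U$ has a $(1+\epsilon/M)$-move, her best response is a repair. Suppose that none has, and fix $F$ and $T$. Apply (\ref{eq:theta}) to each latency of the subgame of $F$, with $x$ and $y$ the numbers of its users from $F$ in $S$ and in $T$. Summing gives
\[
\Phi_F(S)\le\theta\Phi_F(T)+\sum_{u\in F}\big(c_u(S)-c_u(S_{-u},t_u)\big).
\]
Each summand is at most $(\epsilon/M)c_u(S_{-u},t_u)\le\epsilon a(t_u)$. By (\ref{eq:sub}), $S$ is robust.

(b) For $f(x)=a_1x+a_0$ with $a_0,a_1\ge0$, and integers $x,y\ge0$, we have
\begin{equation}\label{eq:tau}
\sum_{i=1}^xf(i)-\sum_{i=1}^yf(i)\le(\theta-1)a_1y+xf(x)-\frac{y f(x+1)}{\tau}.
\end{equation}
For the constant part of $f$, this follows from $\tau\ge1$. For the linear part, it is equivalent to $2y(x-1)/\tau\le x(x-1)+y(y-1)$. That is clear for $x=0$. For $x\ge1$, it follows from $\tau\ge1$ and $(x-y)(x-y-1)\ge0$.

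Among the admissible states $T$ that agree with $S$ outside $U$, choose one that minimizes
\[
\Psi(T)=\Phi(T)+(\theta-1+\epsilon)\sum_{u:\,t_u\ne s_u}a(t_u).
\]
If $S$ itself is a minimizer, then it is robust by (\ref{eq:sub}). Otherwise $\Phi(T)\le\Phi(S)-\epsilon b$, and it remains to reach $T$.

Let $S'\ne T$ be any state obtained from $S$ by moving some players to their strategies in $T$. Let $F$ be the set of players on which $S'$ and $T$ differ. Since $\Psi(S')\ge\Psi(T)$,
\[
\Phi(S')-\Phi(T)\ge(\theta-1+\epsilon)\sum_{u\in F}a(t_u).
\]
Now sum (\ref{eq:tau}) over the subgame of $F$. Shifting a linear latency preserves its slope, and the slope is at most $f_e(1)$. Hence
\[
\Phi(S')-\Phi(T)\le(\theta-1)\sum_{u\in F}a(t_u)+\sum_{u\in F}\left(c_u(S')-\frac{c_u(S'_{-u},t_u)}{\tau}\right).
\]
The last sum must be positive, so some player of $F$ has a $\tau$-step to her strategy in $T$. Repeating this argument reaches $T$ in at most $n$ steps.
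\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $p=\theta+2\epsilon$, $Q=(\theta+\epsilon)n^2M/\epsilon$, and $G=nMQ/\epsilon$. Let $b_i=G^{1-i}\max_u\ell_u$, and let block $B_i$ consist of the players with $b_{i+1}<\ell_u\le b_i$. Thus $B_0$ is empty.

In phase $i=0,1,2,\dots$, we repeatedly let a player of $B_i$ who has a $p$-move play a best response, or we perform a repair for $B_{i+1}$. The phase ends when no player of $B_i$ has a $p$-move and Lemma \ref{lem:repair} yields robustness for $B_{i+1}$. At most $2n$ phases involve a non-empty block. Each operation of phase $i$ lowers $\Phi$ by at least $\epsilon b_{i+2}/M$. By Claim \ref{claim:light}, the total decrease in the phase is at most $nMb_i$. So a phase has at most $nM^2G^2/\epsilon$ operations.

We show next that every player who moves in phase $i$ has $\ell_u\le Qb_{i+1}$. This is clear for the players of $B_{i+1}$. Let $R$ be the set of players of $B_i$ who move, and let $S$ and $S'$ be the states before and after the phase. Let $T$ agree with $S'$ on $R$ and with $S$ elsewhere. Let $c(u)$ be the cost of $u\in R$ just after her last move in the phase. Put $\sigma=\sum_{u\in R}c(u)$ and $\Lambda=nMb_{i+1}$.

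We can evaluate $\Phi_R(T)$ by inserting the players of $R$ in the order of their last moves and adding up their costs at insertion. When $u$ made her last move, her predecessors were already at their final strategies. Outside $R$, only players of $B_{i+1}$ had moved. By Claim \ref{claim:light}, her cost at insertion is therefore at most $c(u)+\Lambda$. Hence $\Phi_R(T)\le\sigma+n\Lambda$.

Every operation lowers $\Phi$, and the last move of $u$ lowers it by at least $(p-1)c(u)$. Also, $S$ is robust for $B_i$ by the previous phase. Thus
\[
(p-1)\sigma\le\Phi(S)-\Phi(S')\le\Phi_R(S)-\Phi_R(T)+\Lambda\le(\theta+\epsilon-1)(\sigma+n\Lambda)+\Lambda.
\]
This gives $\epsilon\sigma\le(\theta+\epsilon)n\Lambda$. So $\ell_u\le\sigma\le Qb_{i+1}$ for all $u\in R$, as claimed.

Finally, let $u\in B_i$. She has no $p$-move at the end of phase $i$, and she never moves again. All later movers $v$ have $\ell_v\le Qb_{i+2}$. By Claim \ref{claim:light}, the cost of each of her strategies changes by at most $nMQb_{i+2}=\epsilon b_{i+1}\le\epsilon\ell_u$. Every strategy costs her at least $\ell_u$, so she has no $(p+(p+1)\epsilon)$-move in the final state.
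\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper}, together with Lemma \ref{lem:values}, prove Theorem \ref{thm:main}.

\section{Discussion and open problems}\label{sec:open}
For $d\le3$, the threshold equals the stretch. To see this, take $k=1$ for $d=1$ and $k=2$ otherwise. Close a long track of dominoes into a cycle with $\delta=0$ and $c=(k+1)^d-k^{d+1}$, keeping only the holes and a private resource of cost $c$ in each strategy $0$. The state in which everybody plays $0$ is an equilibrium. Its potential is $\theta_d$ times that of the state in which everybody plays $1$.

Our results concern sequences of moves and the states that they reach. They do not determine the complexity of computing an \emph{arbitrary} $\alpha$-equilibrium. The two problems really differ. For linear latencies and $\alpha=1.9$, say, some $\alpha$-equilibrium can be found in polynomial time \cite{VS20}, while finding one that is reachable by improvement moves is {\sf PSPACE}-hard.

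The sequences of Theorem \ref{thm:upper}(b) are short, but our proof finds them by exact minimization. Can they be computed efficiently? The case $\tau=\alpha$ would give a $(\sqrt2+\epsilon)$-approximation for linear latencies, which by Theorem \ref{thm:lower} would be optimal for this kind of local search.

For $d\ge4$, we have located the threshold only asymptotically. The argument for $k=2$ in Lemma \ref{lem:chain} works because a domino who moves out of turn hurts her predecessor as much as she helps her. This fails for $k\ge3$, and the true threshold may lie below the stretch. We also leave open what happens exactly at the threshold, and whether the lower bounds extend to network congestion games.

\appendix
\section{Proof omitted from Section \ref{sec:prelim}}

\paragraph{Proof of Lemma \ref{lem:values}.}
Put $P_j(x)=\sum_{i=1}^xi^j$. Taking $f(x)=x^d$, $x=k$, and $y=1$ in (\ref{eq:theta}), and using $\gamma_k\le P_d(k)$, gives $\theta_d\ge\rho_d$. The choices $(d,k)=(1,1),(2,2),(3,2)$ give $\rho_1\ge2$, $\rho_2\ge6$, and $\rho_3\ge20$.

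For the upper bounds, it suffices to verify (\ref{eq:theta}) for the monomials $x^j$ with $j\le d$. The cases $y=0$ and $j=0$ hold with any constant that is at least $1$. For $j,y\ge1$, we have to bound $g(x)/P_j(y)$, where
\[
g(x)=y(x+1)^j-x^{j+1}+P_j(x).
\]
Let $\Delta(x)=(x+1)^j-x^j$. Then $g(x+1)-g(x)=y\Delta(x+1)-x\Delta(x)$. Since $\Delta$ has degree $j-1$ and non-negative coefficients, $\Delta(x+1)\le(1+1/x)^{j-1}\Delta(x)$. For $x\ge y+j-1$, Bernoulli's inequality gives
\[
y/x\le1-(j-1)/x\le(1-1/x)^{j-1}\le(1+1/x)^{-(j-1)}.
\]
So $g$ is non-increasing for $x\ge y+j-1$. Its maximum is attained at some $x\le y+j-1$ and is at most $y(y+j)^j$. As $P_j(y)\ge y^{j+1}/(j+1)$, the constant $\theta_d$ is finite.

For $j=1$, we have $y(y+1)=2P_1(y)$. For $y\ge3$, we have
\[
y(y+2)^2\le y(y+1)(2y+1)=6P_2(y)\qquad\text{and}\qquad y(y+3)^3\le5y^2(y+1)^2=20P_3(y).
\]
The remaining cases are listed below. Together they show that $\theta_1\le2$, $\theta_2\le6$, and $\theta_3\le20$.
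\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$j$ & $y$ & $g(0),\dots,g(y+j-1)$ & required bound\\
\hline
2 & 1 & $1,4,6$ & 6\\
2 & 2 & $2,8,15,19$ & 30\\
3 & 1 & $1,8,20,19$ & 20\\
3 & 2 & $2,16,47,83,94$ & 180\\
\hline
\end{tabular}
\end{center}

For the asymptotic upper bound, fix $\zeta>0$ and put $\lambda=(1+\zeta)d/\ln d$. If $x+1\le\lambda y$, then $g(x)\le\lambda^jy^{j+1}\le(d+1)\lambda^dP_j(y)$. Otherwise $x>\lambda-1$, and
\[
y(x+1)^j\le x^j(x+1)\,\frac{e^{d/(\lambda-1)}}{\lambda},\qquad
x^{j+1}-P_j(x)\ge x^j\sum_{i=1}^x\left(1-\frac ix\right)=\frac{x^j(x-1)}2.
\]
Since $e^{d/(\lambda-1)}=d^{1/(1+\zeta)+o(1)}=o(\lambda)$, we get $g(x)\le0$ for large $d$. Hence $\theta_d\le(d+1)\lambda^d$ for large $d$.

For the asymptotic lower bound, take $k=\lfloor d/\ln d\rfloor$. For large $d$,
\[
(1+1/k)^d\ge e^{d/(k+1)}\ge d\,e^{-(\ln d)^2/d}\ge2k.
\]
Thus $\rho_d\ge(k+1)^d-k^{d+1}\ge k^{d+1}$, which completes the proof.\qed

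\end{document}
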